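# A short proof of the local gap theorem for Ricci shrinkers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the local gap theorem of Chan, Ma and Zhang using the drift heat equation on a fixed manifold and the maximum principle. We do not assume Yokota's global gap theorem. Instead we prove it, with a constant independent of the dimension.

## 1. Introduction

A *Ricci shrinker* is a complete connected Riemannian manifold $(M^n,g)$ with a smooth function $f$ such that
$$\operatorname{Ric}+\nabla^2f=\tfrac12 g,\qquad R+|\nabla f|^2=f .$$
The *Gaussian shrinker* is $\mathbb R^n$ with $f=|x|^2/4$. Let $o$ be a minimum point of $f$. The *entropy* $\mu_g$ is the number for which
$$d\nu=(4\pi)^{-n/2}e^{-f-\mu_g}\,dg$$
is a probability measure. For open $\Omega\subset M$, the *local entropy* $\mu(\Omega,g,1)$ is the infimum of
$$\mathcal W(u)=\int\big(4|\nabla u|^2+Ru^2-u^2\log u^2\big)\,dg-n-\tfrac n2\log4\pi$$
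over Lipschitz functions $u$ with compact support in $\Omega$ and $\int u^2dg=1$.

**Theorem.** *There is an absolute constant $\varepsilon_0>0$ such that, in every dimension $n$, a Ricci shrinker satisfying either of the following conditions is Gaussian:*

*(a) $\mu_g>-\varepsilon_0$;*

*(b) $\mu(B(o,1/\delta),g,1)\ge-\delta$, where $\delta=\min\{\varepsilon_0/3,\ 1/(14n)\}$.*

### Previous results

Part (b), with an unspecified $\delta(n)$, is the main theorem of Chan, Ma and Zhang [CMZ]. They reduce it to the global gap theorem using volume estimates of Wei–Wylie, Li–Li–Wang and Munteanu–Wang. Their second proof assumes bounded curvature and uses Bamler's $\varepsilon$-regularity theorem [Ba].

The global gap theorem is part (a) with a constant $\varepsilon(n)$. Yokota [Y1, Y2] proved it using Perelman's reduced volume and a blow-up argument. Li and Wang [LW1] reproved it within their theory of heat kernels and pseudolocality on shrinkers.

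Later variants assume almost Euclidean volume of a large ball [WW1], or almost Euclidean entropy of the unit ball at all scales up to $1$ [ChZ]. They rely on these earlier results, and their constants depend on $n$.

### What is new

1. The reduction of (b) to (a) takes a few lines and needs no a priori bound on $\mu_g$ (Section 3).
2. The proof of (a) is direct (Sections 4–6). It uses no Ricci flow, reduced geometry, pseudolocality, $\varepsilon$-regularity theorem, injectivity radius estimate or limit of manifolds.
3. The gap in (a) is independent of $n$, and $\delta(n)$ can be taken of order $1/n$. To my knowledge both statements are new.

The idea is as follows. The normalized entropy $V(x,t)$ of the heat kernel based at $x$ takes values in $[\mu_g,0]$. By the reverse Poincaré inequality, it is a supersolution of the heat equation. We add second and third derivatives to that inequality. Since third derivatives control curvature, $V$ is a *strict* supersolution near a point of almost maximal curvature. Hence $V$ must oscillate by a definite amount.

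### Sources of the ideas

The function $\mu_g-V$ is the pointed Nash entropy of Hein and Naber [HN], written for the drift heat kernel (compare [WW2]). Its bounds are known [LW2]; we reprove them by a Li–Yau type argument in the style of [BL]. Its evolution in the base point appears in [Ba]. The link with Fisher information is developed in [CK] and applied to volume growth in [Ge]. The derivative estimates follow the Bernstein–Shi method [Sh]. The computation in Section 3 is that of [CN, CMZ], with a different estimate of the cutoff.

## 2. Standard facts

Put
$$L=\Delta-\nabla_{\nabla f},\qquad \Box=\partial_t-L,\qquad \tau=e^t-1,\qquad d=\operatorname{dist}(o,\cdot).$$
The letters $c,C$ denote positive absolute constants, which may change from line to line. Fix a smooth nonincreasing function $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$.

Tensor norms are Hilbert–Schmidt norms. We write $A*B$ for a fixed linear combination of contractions in which each contracted pair has one index from each factor. By Cauchy–Schwarz, $|A*B|\le C|A||B|$, with no dependence on $n$.

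**The potential.** We have $R\ge0$ [Ch], so $|\nabla f|^2\le f$. Also $f\ge\frac14(d-5n)_+^2$, and volume grows at most polynomially [CZ, HM]. Thus $f$ is proper and lies in $L^2(\nu)$. Tracing the shrinker equation gives
$$Lf=\tfrac n2-f,\qquad\text{and hence}\qquad\int f\,d\nu=\tfrac n2. \tag{1}$$

We will use the following integration rule:
$$\text{if $q$ is smooth and bounded and $Lq$ is bounded below, then }\int Lq\,d\nu=0. \tag{2}$$
Indeed, the cutoffs $\chi_j=\chi(f/j-1)$ increase to $1$, while the functions $L\chi_j$ are uniformly bounded and tend to $0$ pointwise. So $\int\chi_jLq\,d\nu=\int qL\chi_j\,d\nu\to0$.

**The curvature.** The Bianchi identities give the usual soliton formulas (see [PW])
$$\operatorname{div}(e^{-f}\mathrm{Rm})=0,\qquad L\,\mathrm{Rm}=\mathrm{Rm}+\mathrm{Rm}*\mathrm{Rm}. \tag{3}$$
The quadratic term is a combination of index permutations of $R_{piqj}R_{pkql}$, so it conforms to our convention for $*$. For a tensor $A$, the Ricci identity gives
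$$L\nabla_aA-\nabla_aLA=(R_{ab}+\nabla_a\nabla_bf)\nabla_bA+\mathrm{Rm}*\nabla A+e^f\operatorname{div}(e^{-f}\mathrm{Rm})*A,$$
where the $*$ terms are absent if $A$ is a function. On a shrinker this becomes
$$\Box\nabla A=\nabla\Box A-\tfrac12\nabla A+\mathrm{Rm}*\nabla A. \tag{4}$$

**The heat semigroup** (see [Gr]). The operator $L$ is essentially self-adjoint in $L^2(\nu)$. The semigroup $P_t=e^{tL}$ has a smooth positive symmetric kernel $p_t(x,y)$ with respect to $\nu$. We have $P_t1=1$, and $P_tv\to\int v\,d\nu$ in $L^2(\nu)$ as $t\to\infty$. Since $\operatorname{Ric}+\nabla^2f\ge\frac12g$, the reverse Poincaré inequality [BGL, Theorem 4.7.2] holds for bounded $v$:
$$(P_tv)^2+2\tau|\nabla P_tv|^2\le P_t(v^2). \tag{5}$$

For each $y$, the function $p_t(\cdot,y)$ solves the heat equation and has mass one. Interior parabolic estimates therefore show that
$$\text{$p$ and its $(x,t)$-derivatives are bounded on compact subsets of $M\times(0,\infty)$, uniformly in $y$.} \tag{6}$$

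## 3. From local to global entropy

**Lemma 1.** *For $r>7n$,*
$$\mu(B(o,r),g,1)\le\mu_g+\frac4{(r-7n)^2}.$$

*Proof.* Let $\varphi$ be Lipschitz and compactly supported, with $\int\varphi^2d\nu=1$, and put $u=\varphi\sqrt{d\nu/dg}$. Integration by parts, (1) and Jensen's inequality give
$$\mathcal W(u)=\mu_g+\int\Big(4|\nabla\varphi|^2+(2Lf+2f-n)\varphi^2-\varphi^2\log\varphi^2\Big)d\nu\le\mu_g+4\int|\nabla\varphi|^2d\nu .$$
Since $d\le5n+2\sqrt f$, (1) also gives $\int d\,d\nu\le5n+\sqrt{2n}\le7n$. So for $7n<s<r$, the $1$-Lipschitz function $(s-d)_+$ has $L^2(\nu)$-norm at least $s-7n$. Take $\varphi$ to be its normalization, and let $s\to r$. ∎

## 4. The entropy of the heat kernel

Writing $p=p_t(x,y)$, define
$$V(x,t)=\int p\log p\,d\nu(y)-e^{-t}\big(f(x)-\tfrac n2\big)+\tfrac n2\log(1-e^{-t}),\qquad J(x,t)=\int\frac{|\nabla_xp|^2}{p}\,d\nu(y).$$
On the Gaussian shrinker, $V=0$ and $J=n/(2\tau)$.

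To differentiate under the integral sign, we regularize. For $0<\alpha<1$ put
$$w=(1-\alpha)p+\alpha,\qquad m=\int\big(f-\tfrac n2\big)w\,d\nu(y)=(1-\alpha)e^{-t}\big(f(x)-\tfrac n2\big),$$
where the last equality follows from (1). Set
$$V_\alpha=\int w\log w\,d\nu(y)-m+\tfrac n2\log(1-e^{-t}).$$
By (6), $V_\alpha$ is smooth and $V_\alpha\to V$ locally uniformly as $\alpha\to0$. In the variables $(x,t)$ we have $\Box m=0$ and $\Box(w\log w)=-|\nabla_xw|^2/w\ge-|\nabla_xp|^2/p$. Hence
$$\Box V_\alpha\ge\frac n{2\tau}-J. \tag{7}$$

**Lemma 2.** $\mu_g\le V\le0$.

*Proof.* Fix $x$. In this proof, all spatial derivatives and integrals are taken in $y$. We show that $V$ is nondecreasing in $t$ and then estimate its limits.

*Monotonicity.* By (6), $w$ and $\partial_tw$ are bounded, locally uniformly in $t>0$. So are their gradients, by (5) and the semigroup property. Also $w\ge\alpha$. Thus (2) allows us to integrate the identities
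$$\Box(w\log w)=-\frac{|\nabla w|^2}w,\qquad\Box\frac{|\nabla w|^2}w=-\frac{|\nabla w|^2}w-2w|\nabla^2\log w|^2,$$
the second of which is Bochner's formula. Put $D=\int|\nabla w|^2w^{-1}d\nu-m$. Since $\partial_tm=-m$, we obtain
$$\partial_tV_\alpha=\frac n{2\tau}-D,\qquad D'=-D-2\int w|\nabla^2\log w|^2d\nu .$$
By (1) and (2),
$$\int w\,\Delta\log w\,d\nu=\int\Big(Lw-\frac{|\nabla w|^2}w+\langle\nabla f,\nabla w\rangle\Big)d\nu=-D.$$
As $\int w\,d\nu=1$, Cauchy–Schwarz gives $D'\le-D-\frac2nD^2$.

If $D>0$ at some time, then $D>0$ at all earlier times, and there $(e^{-t}/D)'\ge\frac2ne^{-t}$. Integrating from $0$ gives $D\le n/(2\tau)$. So $V_\alpha$, and hence $V$, is nondecreasing in $t$.

*The limit $t\to\infty$.* We have $0\le\int p\log p\,d\nu\le\int(p-1)^2d\nu\to0$. So $V\to0$.

*The limit $t\to0$.* Choose a smooth function $\psi$ that equals $\operatorname{dist}(x,\cdot)^2$ near $x$, is positive away from $x$, and is constant outside a compact set. Since $L\psi(x)=2n$, we have $P_t\psi(x)=2nt+o(t)$. Integration in normal coordinates gives
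$$\int e^{-\psi/4t}d\nu=(1+o(1))\,t^{n/2}e^{-f(x)-\mu_g}.$$
By Jensen's inequality,
$$\int p\log p\,d\nu\ge-\frac{P_t\psi(x)}{4t}-\log\int e^{-\psi/4t}d\nu=\mu_g+f(x)-\tfrac n2-\tfrac n2\log t+o(1).$$
Thus $\liminf_{t\to0}V\ge\mu_g$. ∎

## 5. Curvature lowers $J$

Suppose that $M$ is not flat. We first choose a point of almost maximal curvature.

Put $\rho=2\sqrt f$ and $\kappa(r)=\max_{\{\rho\le r\}}|\mathrm{Rm}|$. Choose $r_0\ge\sqrt{2n}$ with $\kappa(r_0)>0$, and set $r_{j+1}=r_j+\kappa(r_j)^{-1/2}$. If $\kappa(r_{j+1})>4\kappa(r_j)$ for all $j$, then $r_j$ stays bounded while $\kappa(r_j)\to\infty$. This is impossible because $f$ is proper. So there are $r\ge\sqrt{2n}$, $K>0$ and $x_0\in\{\rho\le r\}$ with
$$|\mathrm{Rm}|(x_0)=K,\qquad|\mathrm{Rm}|\le4K\ \text{ on }\{\rho\le r+K^{-1/2}\}.$$

Let $\eta=\chi(\sqrt K(\rho-r))$. It has compact support, and $\eta(x_0)=1$. On $\{\rho\ge r\}$ we have $f\ge n/2$, so $L\rho\le0$ by (1); also $|\nabla\rho|\le1$. Therefore
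$$|\nabla\eta|^2\le CK,\qquad L\eta\ge-CK .$$
From now on $0\le t\le T:=\log(1+1/K)$, so that $\tau K\le1$. Put $\theta=\tau\eta^2$. Then
$$\theta\le\tau,\qquad\theta|\mathrm{Rm}|\le4 .$$

One calculation gives all the derivative estimates we need. Let $\zeta=\tau^k\eta^l$ with $k\in\{2,3\}$ and $l\in\{4,6,8\}$. The bounds on $\eta$ and the identity $\tau'=\tau+1$ give
$$\Box\zeta\le k\zeta+C\zeta/\theta,\qquad|\nabla\zeta|^2/\zeta\le C\zeta/\theta,$$
where $\zeta/\theta$ means $\tau^{k-1}\eta^{l-2}$. For any tensor $A$,
$$-2\langle\nabla\zeta,\nabla|A|^2\rangle\le\zeta|\nabla A|^2+4|A|^2|\nabla\zeta|^2/\zeta .$$
The product rule therefore yields
$$\Box(\zeta|A|^2)\le-\zeta|\nabla A|^2+C\frac\zeta\theta|A|^2+2\zeta\big\langle A,(\Box+\tfrac k2)A\big\rangle. \tag{8}$$

**Lemma 3.** *On $M\times(0,T]$,*
$$\frac n{2\tau}-J\ge c\,\tau\eta^6|\mathrm{Rm}|^2 .$$

*Proof.* Let $u=P_tv$ with $v\in C_c^\infty(M)$. By (3) and (4), both $A=\mathrm{Rm}$ and $A=\nabla^2u$ satisfy
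$$(\Box+1)A=\mathrm{Rm}*A,\qquad(\Box+\tfrac32)\nabla A=\mathrm{Rm}*\nabla A+\nabla\mathrm{Rm}*A .$$
For both choices, (8) and the bound $\theta|\mathrm{Rm}|\le4$ give
$$\Box(\theta^2|A|^2)\le-\theta^2|\nabla A|^2+C\theta|A|^2, \tag{9}$$
$$\Box(\theta^3|\nabla A|^2)\le C\theta^2|\nabla A|^2+C\theta^3|\nabla\mathrm{Rm}||A||\nabla A|. \tag{10}$$

*Step 1: $A=\mathrm{Rm}$.* The last term of (10) is at most $C\theta^2|\nabla\mathrm{Rm}|^2$. So for a large absolute constant $C_1$,
$$\Box\big(\theta^3|\nabla\mathrm{Rm}|^2+C_1\theta^2|\mathrm{Rm}|^2\big)\le C\theta|\mathrm{Rm}|^2\le CK .$$
The function in parentheses has compact support and vanishes at $t=0$. By the maximum principle,
$$\theta^3|\nabla\mathrm{Rm}|^2\le CKt\le C .$$

*Step 2: $A=\nabla^2u$.* By Step 1, the last term of (10) is at most $C\theta^{3/2}|\nabla^2u||\nabla^3u|$. So for an absolute constant $C_2\ge1$,
$$\begin{aligned}
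\Box(u^2+2\tau|\nabla u|^2)&=-4\tau|\nabla^2u|^2\le-4\theta|\nabla^2u|^2,\\
\Box(\theta^2|\nabla^2u|^2)&\le C_2\theta|\nabla^2u|^2-\theta^2|\nabla^3u|^2,\\
\Box(\theta^3|\nabla^3u|^2)&\le C_2\theta|\nabla^2u|^2+C_2\theta^2|\nabla^3u|^2,
\end{aligned}$$
where the first line is Bochner's formula. Hence
$$Q=u^2+2\tau|\nabla u|^2+C_2^{-1}\theta^2|\nabla^2u|^2+C_2^{-2}\theta^3|\nabla^3u|^2$$
satisfies $\Box Q\le0$. The inequality $Q\le P_t(v^2)$ holds at $t=0$, and by (5) it holds wherever $\eta=0$. By the maximum principle on the compact support of $\eta$, it holds everywhere.

The Ricci identity gives $|\mathrm{Rm}(\cdot,\cdot,\cdot,\nabla u)|\le2|\nabla^3u|$. We obtain a reverse Poincaré inequality with a curvature term:
$$2\tau|\nabla u|^2+c\,\theta^3|\mathrm{Rm}(\cdot,\cdot,\cdot,\nabla u)|^2\le P_t(v^2). \tag{11}$$

*Step 3: the choice of $v$.* Fix $(x,t)$. Choose an orthonormal basis $e_i$ of $T_xM$ that diagonalizes the quadratic form $\xi\mapsto|\mathrm{Rm}(\cdot,\cdot,\cdot,\xi)|^2$. Its eigenvalues $\lambda_i\ge0$ sum to $|\mathrm{Rm}|^2$.

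Let $s_i(y)$ be the derivative of $\log p_t(\cdot,y)$ at $x$ in the direction $e_i$. Take $v=\chi_js_i$, with the cutoffs $\chi_j$ of Section 2, and put $b=\int\chi_js_i^2\,p\,d\nu$. At $(x,t)$ we have $\nabla_{e_i}u=b$ and $P_t(v^2)\le b$. So (11) gives $(2\tau+c\theta^3\lambda_i)b^2\le b$. Letting $j\to\infty$ and summing over $i$, we get
$$J=\sum_i\int s_i^2\,p\,d\nu\le\sum_i\frac1{2\tau+c\theta^3\lambda_i}.$$
Since $\theta^3\lambda_i\le\theta^3|\mathrm{Rm}|^2\le16\tau$,
$$\frac n{2\tau}-J\ge\sum_i\frac{c\theta^3\lambda_i}{2\tau(2\tau+c\theta^3\lambda_i)}\ge\frac{c}{4+32c}\cdot\frac{\theta^3|\mathrm{Rm}|^2}{\tau^2}.$$
This proves the lemma, because $\theta^3/\tau^2=\tau\eta^6$. ∎

## 6. Proof of the theorem

**(a)** Suppose that $M$ is not flat. In the notation of Section 5, put
$$G=\tau^2\eta^8|\mathrm{Rm}|^2 .$$
Then $G(x_0,T)=1$, and (3) and (8) give $\Box G\le C\tau\eta^6|\mathrm{Rm}|^2$. By (7) and Lemma 3, there is an absolute constant $\varepsilon_0>0$ with
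$$\Box(V_\alpha-\varepsilon_0G)\ge0\qquad\text{on }M\times(0,T].$$
Apply the minimum principle on $\operatorname{supp}\eta\times[s,T]$, where $0<s<T$, and let $\alpha\to0$. The function $G$ vanishes on the lateral boundary, if there is one, and $V\ge\mu_g$ by Lemma 2. Hence
$$V(x_0,T)-\varepsilon_0\ge\mu_g-\varepsilon_0\max_MG(\cdot,s).$$
The last term tends to $0$ as $s\to0$. Since $V\le0$, we conclude that $\mu_g\le-\varepsilon_0$.

So a shrinker with $\mu_g>-\varepsilon_0$ is flat. In that case $\exp_o$ is a Riemannian covering, $\nabla^2f=\frac12g$ and $f(o)=0$. It follows that $f(\exp_o\xi)=|\xi|^2/4$, so the fibre over $o$ is $\{0\}$. Thus $\exp_o$ is an isometry and the shrinker is Gaussian.

**(b)** Since $1/\delta\ge14n$, Lemma 1 gives
$$\mu_g\ge-\delta-\frac4{(1/\delta-7n)^2}\ge-\delta-16\delta^2>-3\delta\ge-\varepsilon_0 .$$
Now apply (a). ∎
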